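\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\omt}{\widetilde{\omega}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sampling, dominating sets and interpolation]{Sampling measures, dominating sets and interpolation for Bergman spaces induced by non-radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sampling measures and the interpolating sequences of the Bergman space $A^p_\om$, $0<p<\infty$, are characterized for every weight in Luecking's class $C_\infty$. Neither symmetry nor a sign condition on the curvature of the weight is assumed. The conditions compare a Blaschke-type sum over a sawtooth region with an entropy of the region, computed from the Bergman kernel on the diagonal. This extends Seip's density theorems and solves the problem of Korhonen and R\"atty\"a on dominating sets for $C_\infty$. Their necessary condition on Carleson squares is shown to be sufficient for radial doubling weights, but not for non-radial ones.
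\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\D$ for the unit disc, $\T$ for its boundary, $dA=dx\,dy/\pi$ and $\g(z)=1-|z|^2$. By a weight we mean an integrable function $\om\ge0$ on $\D$, and we put $\om(F)=\int_F\om\,dA$. For $0<p<\infty$, the Bergman space $A^p_\om$ is formed by the analytic functions on $\D$ with
$$
\|f\|_{A^p_\om}^p=\int_\D|f|^p\om\,dA<\infty .
$$
Let $\vp_a(z)=(a-z)/(1-\overline az)$, $\rho(a,z)=|\vp_a(z)|$ and $\Delta(a,r)=\{z:\rho(a,z)<r\}$. The Bergman kernel on the diagonal is denoted by
$$
K(z)=\sup\{|f(z)|^2:\|f\|_{A^2_\om}\le1\}.
$$

A positive Borel measure $\mu$ on $\D$ is a \emph{$p$-Carleson measure} if $\int|f|^p\,d\mu\lesssim\|f\|^p_{A^p_\om}$ for all $f\in A^p_\om$, and a \emph{sampling measure} if the two sides are comparable. A measurable set $G$ is \emph{dominating} if $\chi_G\om\,dA$ is a sampling measure. A sequence $Z=(z_j)$ of distinct points is \emph{sampling} if $\sum_jK(z_j)^{-1}\delta_{z_j}$ is a sampling measure. It is \emph{interpolating} if the problem $f(z_j)=c_j$ has a solution in $A^p_\om$ whenever $\sum_j|c_j|^p/K(z_j)<\infty$, and \emph{separated} if $\inf_{i\ne j}\rho(z_i,z_j)>0$.

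For the standard weights $\g^\alpha$ these objects are well understood. Luecking described the dominating sets by relative density \cite{L81}, and the sampling measures by weak limits of their M\"obius translates \cite{L00}. Seip \cite{S93} described sampling and interpolation by Beurling-type densities; see \cite{SV,S04} for general $p$. Density theorems are also known for the weights $e^{-\phi}/\g$ when the invariant Laplacian of $\phi$ lies between two positive constants \cite{BO,L14,OS,S04}, for large radial weights \cite{BDK}, and for small radial weights with a pointwise doubling property \cite{S13}. In each case the critical density is supplied by radial symmetry or by a positive lower bound for the curvature. A strictly curved model weight also underlies the recent necessary density conditions for non-radial exponential weights in \cite{HWZ}, and the results on dominating sets for Fock spaces in \cite{C}.

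Our aim is to dispense with both assumptions. Following \cite{L85}, an almost everywhere positive weight belongs to $C_\infty$ if there is $q>1$ such that, for each $r\in(0,1)$,
$$
\Big(\int_{\Delta(z,r)}\om\,dA\Big)^{1/q}\Big(\int_{\Delta(z,r)}\om^{-q'/q}\,dA\Big)^{1/q'}\lesssim|\Delta(z,r)|,\quad z\in\D .
$$
This condition is purely local. It holds for the Bekoll\'e--Bonami weights and for the class $B_\infty$ of \cite{KR}. It also holds for every \emph{invariant} weight, that is, every positive weight with $\om(z)\asymp\om(w)$ for $\rho(z,w)\le1/2$. Our arguments cover as well the class $\DD$ of radial weights for which $\widehat\om(r)=\int_r^1\om(s)\,ds>0$ satisfies $\widehat\om(r)\lesssim\widehat\om(\frac{1+r}2)$. Korhonen and R\"atty\"a \cite{KR} left open the description of dominating sets for $C_\infty$, and that of sampling measures for $\DD$.

To state the results we need some geometry. For a dyadic arc $I\subset\T$ of normalized length $|I|=2^{-n}$, let
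$$
S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\},\qquad T(I)=\{z\in S(I):|z|<1-|I|/2\},
$$
and fix a point $a_I\in T(I)$. A \emph{sawtooth over $I$} is a set $R=S(I)\setminus\bigcup_{J\in\mathcal P}S(J)$, where $\mathcal P$ is a finite partition of $I$ into dyadic arcs. With $dd^cu=\frac1{2\pi}(u_{xx}+u_{yy})\,dx\,dy$, its \emph{entropy} is
$$
E(R)=\int_R\g\;dd^c\log(\g K).
$$
If $K(z)\asymp K(w)$ for $\rho(z,w)\le1/2$, as happens for $\om\in\DD$, then
\begin{equation}\label{entropy}
E(R)=2\sum_{J\in\mathcal P}|J|\log\frac{|J|K(a_J)}{|I|K(a_I)}+O(|I|).
\end{equation}
For $\om=\g^\alpha$ the main term is $2(1+\alpha)\sum_J|J|\log(|I|/|J|)$, a multiple of the entropy used by Korenblum \cite{Ko}. Our main result is the following.

\begin{theo}\label{sampling}
Let $0<p<\infty$ and $\om\in C_\infty\cup\DD$. A positive Borel measure $\mu$ is a sampling measure for $A^p_\om$ if and only if there exist $M,C,\e,\eta>0$ and a positive measure $\sigma$ such that
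\begin{equation}\label{cap}
\sigma\le MK\mu,\qquad \sigma(\Delta(z,\e))\le1,\quad z\in\D,
\end{equation}
and such that, for every dyadic arc $I$ and every sawtooth $R$ over $I$,
\begin{align}
\int_R\g K\,d\mu&\le M\,E(R)+C|I|,\label{upper}\\
p\int_R\g\,d\sigma&\ge(1+\eta)E(R)-C|I|.\label{lower}
\end{align}
\end{theo}

Condition \eqref{upper} says that $\mu$ is a Carleson measure. The cap in \eqref{cap} reflects the fact that a small cluster, however heavy, can be neutralized by one zero. For a separated sequence, the largest admissible $\sigma$ is $\sum_j\delta_{z_j}$, and we obtain the next statement at once.

\begin{coro}\label{sequences}
Let $0<p<\infty$ and $\om\in C_\infty\cup\DD$. A separated sequence $(z_j)$ is sampling for $A^p_\om$ if and only if there exist $M,C,\eta>0$ such that, for every sawtooth $R$ over every $I$,
$$
(1+\eta)E(R)-C|I|\le p\sum_{z_j\in R}\g(z_j)\le M\,E(R)+C|I|.
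$$
\end{coro}

We turn to dominating sets. Here \eqref{upper} is automatic, and Theorem~\ref{sampling} gives a complete answer. The answer simplifies when the weight has no near-atoms, in the sense that
\begin{equation}\label{diffuse}
\lim_{\e\to0}\ \sup_{z\in\D}\int_{\Delta(z,\e)}K\om\,dA=0 .
\end{equation}
This holds for all invariant weights and for all $\om\in\DD$.

\begin{theo}\label{dominating}
Let $0<p<\infty$ and $\om\in C_\infty\cup\DD$. A set $G$ is dominating for $A^p_\om$ if and only if \eqref{cap} and \eqref{lower} can be satisfied with $\mu=\chi_G\om\,dA$. If \eqref{diffuse} holds, this is equivalent to
\begin{equation}\label{dom}
\int_R\g K\om\,dA\lesssim\int_{R\cap G}\g K\om\,dA+|I|
\end{equation}
for every sawtooth $R$ over every $I$, and hence does not depend on $p$.
\end{theo}

Without \eqref{diffuse} the exponent matters. Take a separated sequence $(z_j)$, and add to the constant weight a bump of mass $\g(z_j)^2$ on each of the disjoint discs $\Delta(z_j,\e_j)$, where $\e_j\to0$. The resulting weight is in $C_\infty$. By Theorem~\ref{sampling}, the union of the discs is dominating exactly when $(z_j)$ is sampling for the unweighted space $A^p$.

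Let $\DD(\D)$ be the class of weights which are doubling on Carleson squares, as in \cite{KR}. By \cite[Theorem~9]{KR}, if $\om\in\DD(\D)$ and $G$ is dominating, then
\begin{equation}\label{squares}
\om(G\cap S)\gtrsim\om(S)\quad\text{for all Carleson squares }S .
\end{equation}
The converse was left undecided there.

\begin{coro}\label{radial}
If $\om\in\DD$, then \eqref{squares} characterizes the dominating sets for $A^p_\om$, $0<p<\infty$. On the other hand, there are an invariant weight $\om\in\DD(\D)$ and a set $G$ satisfying \eqref{squares} which is not dominating for any $A^p_\om$.
\end{coro}

The same entropy governs interpolation.

\begin{theo}\label{interpolation}
Let $0<p<\infty$ and $\om\in C_\infty\cup\DD$. A sequence $(z_j)$ is interpolating for $A^p_\om$ if and only if it is separated and there exist $C,\eta>0$ such that, for every sawtooth $R$ over every $I$,
$$
p\sum_{z_j\in R}\g(z_j)\le(1-\eta)E(R)+C|I|.
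$$
\end{theo}

For standard weights, Corollary~\ref{sequences} and Theorem~\ref{interpolation} are another form of Seip's theorems. For the Szeg\H o kernel $K=1/\g$ the entropy vanishes, and the last condition becomes Carleson's condition for interpolation in $H^p$. A general invariant weight may pass between these two types of behavior in an arbitrary way from one Carleson square to the next.

The main obstacle is that $-dd^c\log(\g\om)$, which is the critical density in \cite{BO}, has no sign and need not reflect the space. Already for $\om=\g^{-1}(\log\frac e\g)^{-2}$ it is twice too large. We replace it by $dd^cv$, where $v$ is the largest solution of $dd^cv=e^v\omt\,dA/\g$ and $\omt$ is a regularization of $\om$. Maximal solutions of such equations go back to Heins \cite{H}, and Kraus \cite{Kr} related them to Bergman zero sets. The resulting estimate, Lemma~\ref{curvature}, is a relative of Uchiyama's lemma, see \cite{PTW}.

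With this estimate at hand, sufficiency in Theorem~\ref{sampling} follows the potential method of \cite{BO}. For necessity, weak limits of M\"obius translates are not available, and we construct test functions from an obstacle problem instead. We use Luecking's kernel for removing zeros \cite{L96} and the damping device of Jones \cite{J}. Strict inequalities come from moving points radially, as in \cite{L00,S93}.

The proofs of Theorems~\ref{sampling} and~\ref{interpolation} use only that the norms are equivalent to those induced by an invariant weight. They do not cover all of $\DD(\D)$, and we leave the remaining weights in that class open.

\section{Sawtooth regions and potentials}

Let $\lambda=dA/\g^2$ be the invariant measure. Note that $dd^c\log|z|=\delta_0$, $dd^c\g=-2\,dA$ and $dd^c\log(1/\g)=2\lambda$. Let $\M$ be the set of real Radon measures on $\D$ with $\|s\|_\M=\sup_z|s|(\Delta(z,1/2))<\infty$. For $s,t\in\M$ we write $s\preceq t$ if
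$$
\int_R\g\,d(s-t)\le C|I|
$$
for some $C$ and every sawtooth $R$ over every $I$. The halves of a dyadic arc $I$ are $I'$ and $I''$, and its parent is $\hat I$.

The boundary of $R$ is contained in the union of the boundaries of $S(I)$ and $S(J)$, $J\in\mathcal P$. So, for fixed $r<1$, the set $N$ of points within pseudohyperbolic distance $r$ of $\partial R$ satisfies
\begin{equation}\label{layer}
\int_N\g\,d|s|\lesssim\|s\|_\M\,|I| .
\end{equation}
In particular, if $F$ is a Borel map with $\rho(z,F(z))\le1/2$, then
\begin{equation}\label{shift}
\int_R\g\,d(F_*s)=\int_R\g\circ F\,ds+O(|I|).
\end{equation}

Fix a smooth radial function $\xi\ge0$, supported in $\{|z|<1/2\}$, with $\int\xi\,d\lambda=1$. Put
$$
g(z)=\int\log\frac1{|\vp_w(z)|}\,\xi(w)\,d\lambda(w),\qquad \ell(z)=g(z)+\log|z| .
$$
Then $g$ is smooth and radial, $\ell\le0$, and $\ell=0$ for $|z|\ge1/2$. For $s\in\M$ define
$$
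\overline s=\Big(\int\xi(\vp_w(z))\,ds(w)\Big)\lambda,\qquad \ell_s(z)=\int\ell(\vp_w(z))\,ds(w).
$$
Then $|\overline s|\lesssim\lambda$, $|\ell_s|\lambda\in\M$ and $dd^c\ell_s=s-\overline s$. If $|s|\lesssim\lambda$, then $\ell_s$ is bounded.

\begin{lem}\label{sawtooth}
Let $s\in\M$.
\begin{itemize}
\item[\rm(i)] If $dd^c\psi\ge s$ for some $\psi$ with $|\psi|\lambda\in\M$, then $s\preceq0$. In particular, $\overline s\preceq s\preceq\overline s$.
\item[\rm(ii)] If $|s|\lesssim\lambda$ and $s\preceq0$, then there is a bounded $\psi\in C^1(\D)$ with $s\le dd^c\psi\le C\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $\phi(z)=\int_R\xi(\vp_w(z))\,d\lambda(w)$ is smooth and compactly supported, and equals $\chi_R$ outside the set $N$ in \eqref{layer} with $r=1/2$. Moreover, $|dd^c(\g\phi)|\lesssim(\g\chi_N+\g^2\chi_R)\lambda$. Thus \eqref{layer} gives
$$
\int_R\g\,ds\le\int\g\phi\,ds+C|I|\le\int\psi\,dd^c(\g\phi)+C|I|\lesssim|I| .
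$$
For the last assertion take $\psi=\pm\ell_s$.

(ii) Let $b(I)$ be the supremum of $\int_R\g\,ds$ over all sawtooths over $I$, the empty one included. Then $0\le b(I)\lesssim|I|$ and $b(I)\ge\int_{T(I)}\g\,ds+b(I')+b(I'')$. Adding a bounded non-negative mass at each $a_I$, we get $s'\in\M$ with $s'\ge s$ and
$$
\int_{T(I)}\g\,ds'=b(I)-b(I')-b(I'').
$$
Set $\phi_z(w)=g(\vp_z(w))/\g(w)=|\vp_z'(w)|\,(g/\g)(\vp_z(w))$. Since $g/\g$ is smooth on $\overline\D$,
$$
\phi_z(w)\lesssim\frac{\g(z)}{|1-\overline zw|^2},\qquad|\nabla\phi_z(w)|\lesssim\frac{\g(z)}{|1-\overline zw|^3}.
$$
The second bound is integrable over $\D$, uniformly in $z$. Hence
\begin{align*}
\psi_n(z)&:=-\sum_{|I|>2^{-n}}\int_{T(I)}\phi_z\g\,ds'
=-\sum_{|I|>2^{-n}}\phi_z(a_I)\big(b(I)-b(I')-b(I'')\big)+O(1)\\
&=\sum_{|I|=2^{-n}}b(I)\phi_z(a_I)-\sum_{2^{-n}\le|I|<1}b(I)\big(\phi_z(a_I)-\phi_z(a_{\hat I})\big)+O(1)=O(1),
\end{align*}
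uniformly in $z$ and $n$. On each compact set, $dd^c\psi_n=\overline{s'}$ for large $n$. So a subsequence converges to a bounded $\psi_\infty$ with $dd^c\psi_\infty=\overline{s'}\ge\overline s$. Take $\psi=\psi_\infty+\ell_s$.
\end{proof}

\begin{lem}\label{obstacle}
Let $|h|\le C_1\lambda$, $0<r<1$ and $h_r=h-(C_1+1)\chi_{\{|z|>r\}}\lambda$. There is a compactly supported $w=w_r\ge0$ in $C^1(\D)$ with
$$
dd^cw=-\chi_{\{w>0\}}h_r\le-h_r .
$$
On each disc $\Delta(z,1/2)$ containing a zero of $w$ we have $w\le C$, and on each such disc containing a maximum point we have $w\ge\max w-C$. Here $C$ depends only on $C_1$. If $\sup_r\max w_r<\infty$, then $h\preceq0$.
\end{lem}

\begin{proof}
We use the classical obstacle problem \cite[Chapters II and IV]{KS}. For a source with bounded density on a disc, there is a least $w\ge0$ with $-dd^cw\ge h_r$. It belongs locally to $W^{2,q}$ for all $q<\infty$, and equality holds on $\{w>0\}$.

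Choose $r'\in(r,1)$ so that the measure $C_1\chi_{\{|z|<r\}}\lambda-\chi_{\{r<|z|<r'\}}\lambda$ has total mass zero. This measure dominates $h_r$. Its Green potential is radial, non-negative, and zero for $|z|\ge r'$. So the solution $w$ on a slightly larger disc vanishes for $|z|\ge r'$, and we extend it by zero.

Since $|dd^cw|\le(2C_1+1)\lambda$, the two local bounds are Harnack's inequality for $w$ and for $\max w-w$. If the $w_r$ are uniformly bounded, a subsequence converges as $r\to1$ to a bounded $w$ with $dd^c(-w)\ge h$. Now apply Lemma~\ref{sawtooth}(i).
\end{proof}

For $0\le s\in\M$, we use Luecking's function \cite{L96} with an arbitrary base point:
$$
k_s(a,z)=\frac12\int|\vp_b(z)-\vp_b(a)|^2\,ds(b),\qquad|\vp_b(z)-\vp_b(a)|=\frac{\g(b)|z-a|}{|1-\overline bz||1-\overline ba|}.
$$
It is M\"obius invariant, and $k_{\overline s}\asymp k_s$. Put
$$
\beta_s(z)=\int\Big(\log|\vp_b(z)|+\tfrac12\big(1-|\vp_b(z)|^2\big)\Big)\,ds(b).
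$$
The function $|\vp_b(z)-\vp_b(a)|^2-|\vp_b(z)|^2$ is harmonic in $z$, and the integrand of $\beta_s$ is $\lambda$-integrable. Therefore
\begin{equation}\label{remove}
dd^c\big(k_s(a,\cdot)+\beta_s\big)=s,\qquad|\beta_s|\lesssim C_1\quad\text{if }0\le s\le C_1\lambda .
\end{equation}

\begin{lem}\label{damping}
Let $0\le s\in\M$ and $c>0$.
\begin{itemize}
\item[\rm(i)] Let $s\le C_1\lambda$, and let $u$ be subharmonic with $dd^cu=s+p\sum_{z\in Z}\delta_z$. For each $a\in\D$ there is an analytic $f$ with zero set $Z$ and $|f|^p\asymp e^{u-k_s(a,\cdot)}$. The constants depend only on $C_1$.
\item[\rm(ii)] $\displaystyle\int\g(z)|\vp_a'(z)|\,e^{-ck_s(a,z)}\,ds(z)\le C$ for all $a\in\D$.
\item[\rm(iii)] $\displaystyle\int\frac{\g(a)^2}{|1-\overline az|^2}\,e^{-ck_s(a,z)}\,ds(a)\le C$ for all $z\in\D$.
\end{itemize}
In \textup{(ii)} and \textup{(iii)}, $C$ depends only on $c$ and on a bound for $\|s\|_\M$.
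\end{lem}

\begin{proof}
(i) By \eqref{remove}, $u-k_s(a,\cdot)-\beta_s$ has the form $p\log|f|$.

For the other parts we use that $\sum_jx_j\exp(-c\sum_{i\le j}x_i)\le1/c$ whenever $x_j\ge0$.

(ii) By invariance we may take $a=0$. If $z\in T(I)$ and $|z|\ge1/2$, then $k_s(0,z)\gtrsim\sum_{J\supseteq I}s(T(J))$. So the integral is at most a constant times
$$
1+\int_\T\sum_{I\ni\zeta}s(T(I))\exp\Big(-c'\sum_{J\supseteq I}s(T(J))\Big)|d\zeta|\lesssim1 .
$$

(iii) For $j\ge0$ let $A_j=\{b:2^{j-1}\g(z)\le|1-\overline bz|<2^j\g(z)\}$ and
$$
x_j=\int_{A_j}\frac{\g(b)^2}{|1-\overline bz|^2}\,ds(b)\lesssim1 .
$$
If $a\in A_j$, $j\ge3$, and $b\in A_i$, $i\le j$, then $|1-\overline ba|\le|1-\overline bz|+|z-a|\lesssim|z-a|$. Thus $k_s(a,z)\gtrsim\sum_{i\le j}x_i$, and the claim follows.
\end{proof}

\section{A curvature equation and the Bergman kernel}

From now on $\om\in C_\infty\cup\DD$. We first pass to an invariant weight $\om_1$ giving equivalent norms for every $p$.

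If $\om\in C_\infty$, take $\om_1(z)=\om(\Delta)/|\Delta|$, where $\Delta=\Delta(z,1/2)$, as in \cite{L85}. H\"older's inequality shows that $\om_1$ is invariant. Together with the subharmonicity of $|f|^{p/q}$, it also gives
\begin{equation}\label{submean}
|f(z)|^p\om(\Delta)\lesssim\int_\Delta|f|^p\om\,dA .
\end{equation}
Integrating \eqref{submean}, and the ordinary submean inequality for $|f|^p$, gives the equivalence of the norms.

If $\om\in\DD$, take
$$
\om_1(r)=\frac1{1-r}\int_0^1\Big(\frac{(1-r)(1-s)}{(2-r-s)^2}\Big)^n\om(s)\,ds .
$$
This weight is invariant. For large $n$ we have $\int_0^t(\frac{1-t}{1-s})^n\om(s)\,ds\lesssim\widehat\om(t)$ by \cite[Lemma~A]{KR}, and so $\widehat{\om_1}\asymp\widehat\om$. The norms are equivalent because integral means increase with the radius.

In both cases, let $\log\omt(z)=\int\xi(\vp_w(z))\log\om_1(w)\,d\lambda(w)$. Then $\omt\asymp\om_1$ is smooth and $|dd^c\log\omt|\lesssim\lambda$.

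\begin{lem}\label{curvature}
There is a smooth function $v$ on $\D$ such that
$$
\tau:=dd^cv=e^v\,\omt\,dA/\g\lesssim\lambda
$$
and the following holds. Let $u$ be the sum of a subharmonic function and a $C^1$ function. Suppose that $dd^cu\ge s_1-s_2$, where $0\le s_1,s_2\lesssim\lambda$. Then $X=e^{u-v}$ satisfies
\begin{equation}\label{key}
2\int X|\vp_a'|\,dA+\int X\g\,ds_1\le\int X\g\,d(\tau+s_2),\quad a\in\D .
\end{equation}
\end{lem}

\begin{proof}
Fix $a$ and put $D_r=\Delta(a,r)$. Let $\lambda_r\ge\lambda$ be the image of $\lambda$ under a conformal map of $\D$ onto $D_r$. By the method of sub- and supersolutions, the equation has a smooth solution $v_{r,n}$ on $\overline{D_r}$ with boundary value $n$.

Write $dd^cv_{r,n}=e^F\lambda_r$. Then $F\to-\infty$ at $\partial D_r$, and $dd^cF\ge(e^F-C)\lambda_r$ with $C$ depending only on $\omt$. At a maximum point of $F$ this gives $e^F\le C$, so $dd^cv_{r,n}\le C\lambda_r$. By the comparison principle, $v_{r,n}$ increases with $n$ to a solution $v_r$ on $D_r$. This solution dominates every solution defined near $\overline{D_r}$. In particular $v_r$ decreases with $r$. By Harnack's inequality it tends either to $-\infty$ or to a solution $v$ on $\D$. In the latter case $v$ is the largest solution, so it does not depend on $a$, and $dd^cv\le C\lambda$.

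Put $Y=e^{u-v_{r,n}}/|\vp_a'|$ and $\g_r=r^2-|\vp_a|^2\le\g|\vp_a'|$. After mollifying $u$, we have $dd^cY\ge Y(s_1-s_2-dd^cv_{r,n})$, with $s_1,s_2$ mollified as well. Apply Green's formula to $\g_r$ and $Y$ on $D_r$, and remove the mollification. This gives
$$
2\int_{D_r}Y|\vp_a'|^2dA+\int_{D_r}\g_rY\,ds_1\le\int_\D e^u\omt\,dA+\int_{D_r}\g_rY\,ds_2+O(e^{-n}).
$$
Let $n\to\infty$. The choice $u=0$, $s_1=s_2=0$ shows that $\int_{D_r}e^{-v_r}|\vp_a'|\,dA$ is bounded, so $v_r$ does not tend to $-\infty$. Since $e^u\omt\,dA=X\g\,d\tau$, monotone convergence as $r\to1$ gives \eqref{key}.
\end{proof}

For a function $X\ge0$ put $X^*(z)=\sup_{\Delta(z,1/2)}X$. If $u$ is subharmonic and $X=e^{u-v}$, then $\log X+C\log(1/\g)$ is subharmonic. Hence
\begin{equation}\label{point}
X^*(a)\lesssim\int_{\Delta(a,3/4)}X\,d\lambda\lesssim\frac1{\g(a)}\int X|\vp_a'|\,dA\lesssim\frac1{\g(a)}\int X\g\,d\tau .
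\end{equation}
For analytic $f$ we write $X_f=|f|^pe^{-v}$, so that
$$
\|f\|^p:=\|f\|^p_{A^p_\om}\asymp\int X_f\g\,d\tau .
$$

Since $\tau\lesssim\lambda$, there is an analytic function $H_a$ on $\Delta(a,1/2)$ with $H_a(a)=v(a)$ and $|v(z)-\operatorname{Re}H_a(z)|\lesssim\rho(a,z)$. Cauchy's estimate gives
\begin{equation}\label{lip}
\big|f(z)e^{-H_a(z)/p}-f(a)e^{-v(a)/p}\big|^p\lesssim\rho(a,z)^pX_f^*(a),\quad z\in\Delta(a,1/4).
\end{equation}
Thus each of $X_f(z)$ and $X_f(a)$ is bounded by a constant times the sum of the other and $\rho(a,z)^pX_f^*(a)$.

Lemma~\ref{damping}(i) and (ii), with $s=\tau$, provide zero-free functions $F_a$ such that
\begin{equation}\label{test}
X_{F_a}\asymp\g(a)|\vp_a'|\,e^{-k_\tau(a,\cdot)},\qquad X_{F_a}(a)\asymp1,\qquad\|F_a\|^p\lesssim\g(a).
\end{equation}
For $p=2$, \eqref{point} and \eqref{test} show that $K\asymp e^v/\g$. For general $p$, they show that $K(z)^{1/p}$ is comparable to the norm of the evaluation at $z$.

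The positive measure $dd^c\log K$ differs from $\tau+2\lambda$ by $dd^c$ of a bounded function, and so belongs to $\M$. Lemma~\ref{sawtooth}(i) now yields
\begin{equation}\label{Etau}
E(R)=\int_R\g\,d\tau+O(|I|).
\end{equation}

We can also verify \eqref{entropy}. Under its hypothesis, the $\xi$-average $\Phi$ of $\log(\g K)$ differs from $\log(\g K)$ by a bounded function, and $\g|\nabla\Phi|\lesssim1$. So we may replace $\log(\g K)$ by $\Phi$, and $\g$ by $2\log(1/|z|)$, in the definition of $E(R)$, at a cost $O(|I|)$. Green's formula on $R$, whose perimeter is $O(|I|)$, then gives \eqref{entropy}.

The next auxiliary result identifies \eqref{upper}.

\begin{prop}\label{carleson}
Let $\mu$ be a positive Borel measure and $m=e^v\mu/\g$. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\mu$ is a $p$-Carleson measure;
\item[\rm(b)] $m\in\M$ and $m\preceq M\tau$ for some $M$;
\item[\rm(c)] $\int X^*\g\,dm\lesssim\int X\g\,d\tau$ whenever $X=e^{u-v}$ with $u$ subharmonic.
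\end{itemize}
\end{prop}

\begin{proof}
Clearly (c) implies (a). Assume (b), and let $m_1=m(\Delta(z,3/4))\lambda$. By \eqref{layer}, $m_1\preceq M_1\tau$ for some $M_1$. Lemma~\ref{sawtooth}(ii) gives a bounded $\psi$ with $dd^c\psi\ge m_1-M_1\tau$. Now \eqref{point} and \eqref{key}, applied to $u+\psi$, give
$$
\int X^*\g\,dm\lesssim\int X\g\,dm_1\lesssim\int X\g\,d\tau .
$$

Assume (a). Testing on $F_{a_I}$ gives
\begin{equation}\label{tested}
\int_{S(I)}e^{-k_\tau(a_I,z)}\g(z)\,dm(z)\lesssim|I| .
\end{equation}
Put $\alpha(J)=|J|\int\g(b)^2|1-\overline ba_J|^{-3}d\tau(b)\lesssim1$. For $z\in S(I)$ we have $|z-a_I|\lesssim|1-\overline ba_I|$, and hence
$$
|\nabla_zk_\tau(a_I,z)|\lesssim\int\frac{\g(b)^2}{|1-\overline bz|^3}\,d\tau(b).
$$
It follows that $k_\tau(a_I,z)\lesssim\sum_{J\subseteq L\subseteq I}\alpha(L)$ for $z\in T(J)$ and $J\subseteq I$. In particular, \eqref{tested} gives $m\in\M$.

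Let $R$ be a non-empty sawtooth over $I$, and let $\mathcal T=\{J:T(J)\subset R\}$. We select stopping arcs, beginning with $I$. The successors of a stopping arc $I_0$ are the maximal $J\in\mathcal T$ with $J\subsetneq I_0$ and $\sum_{J\subsetneq L\subseteq I_0}\alpha(L)>1$. The block of $I_0$ consists of the arcs of $\mathcal T$ contained in $I_0$ but in none of its successors.

On the sets $T(L)$ with $L$ in this block we have $k_\tau(a_{I_0},\cdot)\lesssim1$. By \eqref{tested}, the integral of $\g\,dm$ over their union is $O(|I_0|)$. The total length of the successors is at most the sum of $|L|\alpha(L)$ over the block. Therefore
$$
\int_R\g\,dm\lesssim|I|+\sum_{L\in\mathcal T}|L|\alpha(L)\lesssim|I|+\int_R\int_\D\frac{\g(b)^2}{|1-\overline bz|^3}\,d\tau(b)\,dA(z).
$$
The points $b\in R$ contribute $O(\int_R\g\,d\tau)$. If $z\in R$ and $b\notin R$, then exactly one of the two points lies in $S(J)$ for some $J\in\mathcal P\cup\{I\}$. Moreover, $\g^2\tau\lesssim dA$ and
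$$
\int_{S(J)}\int_{\D\setminus S(J)}\frac{dA(b)\,dA(z)}{|1-\overline bz|^3}\lesssim\int_{S(J)}\frac{dA(z)}{\g(z)+\operatorname{dist}(z,\D\setminus S(J))}\lesssim|J| .
$$
So the points $b\notin R$ contribute $O(|I|)$, and (b) follows.
\end{proof}

\section{Sampling measures}

\begin{proof}[Proof of Theorem~\ref{sampling}]
Put $m=e^v\mu/\g\asymp K\mu$, so that $\int|f|^pd\mu=\int X_f\g\,dm$. By \eqref{Etau} and Proposition~\ref{carleson}, condition \eqref{upper} says that $\mu$ is a $p$-Carleson measure; note that the choice $R=T(I)$ gives $m\in\M$. We assume this throughout. Condition \eqref{lower} reads $(1+\eta)\tau\preceq p\sigma$.

\emph{Sufficiency.} Multiplying $\sigma$ by a number $\theta<1$ close to $1$, and decreasing $\eta$, we may assume that $\sigma(\Delta(z,\e))\le\theta$. Lemma~\ref{sawtooth} gives a bounded $\psi$ with $dd^c\psi\ge(1+\eta)\tau-p\overline\sigma$.

For small $t>0$, let $\xi_t=\chi_{\{|z|<t\}}/\lambda(\{|z|<t\})$, and define $\sigma_t$ as $\overline\sigma$ but with $\xi_t$ in place of $\xi$. Let $\ell^t$ be the radial solution of $dd^c\ell^t=(\xi_t-\xi)\lambda$ which vanishes for $|z|\ge1/2$. Then $\ell^t=\log\max\{|z|,t\}+O(1)$ in $\D$. The function
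$$
\psi_t(z)=\psi(z)-p\int\ell^t(\vp_w(z))\,d\sigma(w)
$$
therefore satisfies
$$
dd^c\psi_t\ge(1+\eta)\tau-p\sigma_t,\qquad-C\le\psi_t\le p\theta\log(1/t)+C,
$$
with $C$ independent of $t$. For $f\in A^p_\om$, \eqref{key} with $u=p\log|f|+\psi_t$ gives
$$
\eta\int X_fe^{\psi_t}\g\,d\tau\le p\int X_fe^{\psi_t}\g\,d\sigma_t .
$$
By \eqref{lip}, the inequality $\sigma\lesssim m$ and Proposition~\ref{carleson}(c),
$$
\|f\|^p\lesssim t^{-p\theta}\int(X_f+t^pX_f^*)\g\,d\sigma\lesssim t^{-p\theta}\int|f|^pd\mu+t^{p(1-\theta)}\|f\|^p .
$$
For small $t$ the last term is absorbed by the left-hand side.

\emph{Necessity.} Let $\mu$ be a sampling measure. We proceed in three steps.

\emph{Step 1: separated clusters.} Let $0<\e\ll\kappa\ll1$, and let $(z_j)$ be a maximal $\kappa$-separated sequence. By the pigeonhole principle there are $r_j\in[\kappa,2\kappa-2\e]$ such that the annuli $A_j=\Delta(z_j,r_j+2\e)\setminus\Delta(z_j,r_j)$ satisfy
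$$
m(A_j)\lesssim(\e/\kappa)\,m(\Delta(z_j,2\kappa)).
$$
Put
$$
Q_j=\Delta(z_j,r_j)\setminus\bigcup_{i<j}\Delta(z_i,r_i+2\e),\qquad m_j=m(Q_j).
$$
The sets $Q_j$ and $A_j$ together cover $\D$, and each disc $\Delta(z,\e)$ meets at most one $Q_j$.

Move $z_j$ radially outwards to a point $\zeta_j$ with $\g(\zeta_j)=(1-5\kappa)\g(z_j)$. Since $\g\ge(1-4\kappa)\g(z_j)$ on $Q_j$,
\begin{equation}\label{moved}
\g(\zeta_j)\le(1-\kappa)\g(z),\qquad\rho(z,\zeta_j)\lesssim\sqrt\kappa,\qquad z\in Q_j .
\end{equation}
The discs $\Delta(z_j,2\kappa)$ have uniformly bounded overlap. So the sampling inequality and \eqref{lip} give
$$
\|f\|^p\lesssim\sum_jm_j\g(\zeta_j)X_f(\zeta_j)+\big(\e/\kappa+\kappa^{p/2}\big)\int X_f^*\g\,dm .
$$
By Proposition~\ref{carleson}(c), we may fix $\kappa$ and then $\e$ so that
\begin{equation}\label{discrete}
\|f\|^p\lesssim\sum_jm_j\g(\zeta_j)X_f(\zeta_j),\quad f\in A^p_\om .
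\end{equation}

\emph{Step 2: a lower bound for the clusters.} Let $\nu=\sum_j\min\{1,Mm_j\}\delta_{\zeta_j}$. We claim that
\begin{equation}\label{claim}
(1-\kappa/2)\tau\preceq p\nu
\end{equation}
if $M$ is large. Apply Lemma~\ref{obstacle} to $h=(1-\kappa/2)\tau-p\overline\nu$. Let $w=w_r$, and let $W=w(a)$ be its maximum. It is enough to bound $W$ independently of $r$. Since $\nu\le\sum_j\delta_{\zeta_j}\in\M$, all constants below are independent of $M$ and $r$.

Call an index $j$ \emph{interior} if $w>0$ on $\Delta(\zeta_j,1/2)$. Let $\nu_1$ be the part of $\nu$ given by the interior indices with $Mm_j\ge1$, and $\nu_2$ the part given by the other interior indices. Thus $\nu_1$ is a sum of unit masses. Put $u=v+w+p\ell_{\nu_1}$. Then
$$
dd^cu=p\nu_1+s,\qquad s=\tau-\chi_{\{w>0\}}h_r-p\overline{\nu_1}.
$$
On $\{w>0\}$ we have $s\ge\frac\kappa2\tau+p(\overline\nu-\overline{\nu_1})$. On $\{w=0\}$ both $\overline{\nu_1}$ and $\overline{\nu_2}$ vanish, and $s=\tau$. Hence
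$$
\tfrac\kappa2\,\tau+p\,\overline{\nu_2}\le s\le C\lambda .
$$
Lemma~\ref{damping}(i) gives an analytic function $f$, vanishing on the support of $\nu_1$, with
\begin{align*}
X_f&\asymp\g(a)|\vp_a'|\exp\big(w+p\ell_{\nu_1}-k_s(a,\cdot)\big)\\
&\lesssim\g(a)|\vp_a'|\exp\big(w-\tfrac\kappa2k_\tau(a,\cdot)-ck_{\nu_2}(a,\cdot)\big),
\end{align*}
where $c>0$. By Lemma~\ref{damping}(ii), $f\in A^p_\om$.

On $\Delta(a,1/2)$ we have $w\ge W-C$ and $k_s(a,\cdot)\le C$, and the mean of $\ell_{\nu_1}$ is bounded below. Thus $X_f^*(a)\gtrsim e^W$, and \eqref{point} gives
$$
\|f\|^p\gtrsim\g(a)e^W .
$$

We now estimate the sum in \eqref{discrete}. The indices belonging to $\nu_1$ contribute nothing. By Lemma~\ref{damping}(ii), those belonging to $\nu_2$ contribute at most a constant times
$$
\frac{\g(a)e^W}M\int\g|\vp_a'|\,e^{-ck_{\nu_2}(a,\cdot)}\,d\nu_2\lesssim\frac{\g(a)e^W}M .
$$
If $j$ is not interior, then $w(\zeta_j)\le C$. Therefore $X_f(\zeta_j)\lesssim\g(a)Y(\zeta_j)$, where
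$$
Y=|\vp_a'|\exp\big(-\tfrac\kappa2(k_\tau(a,\cdot)+\beta_\tau)\big).
$$
By \eqref{remove}, $v+\log Y$ is subharmonic. So Proposition~\ref{carleson}(c) and Lemma~\ref{damping}(ii) bound the contribution of these indices by a constant times
$$
\g(a)\int Y^*\g\,dm\lesssim\g(a)\int Y\g\,d\tau\lesssim\g(a).
$$
Altogether, $e^W\le C(e^W/M+1)$. The choice $M=2C$ gives $e^W\le2C$, which proves \eqref{claim}.

\emph{Step 3: the strict inequality.} Define
$$
\sigma=\sum_{m_j>0}\frac{\min\{1,Mm_j\}}{m_j}\,m|_{Q_j}.
$$
Then $\sigma\le Mm$ and $\sigma(\Delta(z,\e))\le1$, so \eqref{cap} holds after enlarging $M$. The measure $\nu$ is the image of $\sigma$ under the map sending $Q_j$ to $\zeta_j$. By \eqref{shift} and \eqref{moved}, $\nu\preceq(1-\kappa)\sigma$. Together with \eqref{claim}, this gives \eqref{lower} with $1+\eta=(1-\kappa/2)/(1-\kappa)$.
\end{proof}

\section{Dominating sets}

We first check the two cases of \eqref{diffuse} mentioned in the introduction. If $\om$ is invariant, then \eqref{submean} gives $K\om\lesssim\g^{-2}$. If $\om\in\DD$, then $K\asymp1/(\g\widehat\om)$ by \cite[Theorem~1]{PR}, and $\om(\Delta(z,\e))\lesssim\e\g(z)\widehat\om(|z|)$ for $|z|\ge1/2$ and small $\e$. For $|z|\le1/2$ we use the absolute continuity of the integral.

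\begin{proof}[Proof of Theorem~\ref{dominating}]
The measure $\chi_G\om\,dA$ is a Carleson measure, so the first assertion is contained in Theorem~\ref{sampling}. Assume \eqref{diffuse}, and put $m_0=K\om\,dA$. For every $M$, the measure $\sigma=M\chi_Gm_0$ satisfies \eqref{cap} when $\e$ is small. Thus $G$ is dominating if and only if $\tau\preceq M\chi_Gm_0$ for some $M$.

Taking $G=\D$ gives $\tau\preceq M_1m_0$, and Proposition~\ref{carleson} gives $m_0\preceq M_2\tau$. So we may replace $\tau$ by $m_0$ in the criterion, which then becomes \eqref{dom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{radial}]
Let $\om\in\DD$. The necessity of \eqref{squares} is \cite[Theorem~9]{KR}. For sufficiency, put $d_J=1/\widehat\om(1-|J|)$. Then $\g K\asymp d_J$ on $T(J)$, $d_J\ge d_{\hat J}$, and $d_J\om(S(J))\lesssim|J|$. Let $R$ be a non-empty sawtooth over $I$, let $\mathcal T=\{J:T(J)\subset R\}$, and let $0\le\mu\le\om\,dA$. Summation by parts gives
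$$
\sum_{J\in\mathcal T}d_J\mu(T(J))=\sum_{J\in\mathcal T\setminus\{I\}}(d_J-d_{\hat J})\mu(S(J))+O(|I|).
$$
Comparing the cases $\mu=\om\,dA$ and $\mu=\chi_G\om\,dA$, we see that \eqref{squares} implies \eqref{dom}.

For the example, put
$$
\Pi(z)=\prod_{k\ge0}\big(1+\tfrac12z^{2^k}\big),\qquad c=\log_2\tfrac54,\qquad t(z)=\log\frac e{\g(z)},
$$
and let $\om_0=\g^{-1}t^{-2}$ and $\om=|\Pi|^2\g^c\om_0$. Since $\log\Pi$ is a Bloch function, $\om$ is invariant.

Let $S$ be a Carleson square with base $I$ and top point $a$, and choose $n$ with $2^{-n}\le|I|<2^{1-n}$. On $S$, the product of the factors with $k<n$ is comparable in modulus to $|\Pi(a)|$. The product of the other factors is invariant under rotation by $2\pi2^{-n}$. By Parseval's identity, its mean square on $|z|=r\ge|a|$ is
$$
\prod_{k\ge n}\big(1+\tfrac14r^{2^{k+1}}\big)\asymp\big(\g(a)/\g(r)\big)^c .
$$
Hence, for every rotation-invariant set $G$,
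$$
\om(G\cap S)\asymp|\Pi(a)|^2\g(a)^c\,\om_0(G\cap S).
$$
In particular, $\om$ is integrable and belongs to $\DD(\D)$.

Take $G=\bigcup_{j\ge0}\{4^j\le t\le2\cdot4^j\}$. The radial part of $\om_0\,dA$ is $dt/t^2$, so $G$ satisfies \eqref{squares} for $\om_0$, and thus for $\om$. Multiplication by $\Pi^{2/p}$ shows that $\om$ and $\g^c\om_0\in\DD$ have the same dominating sets. The radial part of $\g^c\om_0\,dA$ is a multiple of $e^{-ct}dt/t^2$. So \eqref{squares} fails for this weight on the squares whose top lies at $t=2\cdot4^j$, as $j\to\infty$. Therefore $G$ is not dominating.
\end{proof}

\section{Interpolating sequences}

\begin{proof}[Proof of Theorem~\ref{interpolation}]
Put $\nu=\sum_j\delta_{z_j}$ and $Tf=(f(z_j)e^{-v(z_j)/p})_j$. Let $\ell^p_\g$ be the space of sequences with $\sum_j|c_j|^p\g(z_j)<\infty$. Since $K\asymp e^v/\g$, the sequence is interpolating precisely when $T(A^p_\om)\supset\ell^p_\g$. By \eqref{Etau}, the condition in the theorem is that the sequence is separated and $p\nu\preceq(1-\eta)\tau$ for some $\eta>0$.

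\emph{Sufficiency.} Decreasing $\eta$, we obtain from Lemma~\ref{sawtooth} a bounded $\psi$ with
$$
(1+\eta)p\overline\nu-(1-\eta)\tau\le dd^c\psi\le C\lambda .
$$
Let $\nu_j=\nu-\delta_{z_j}$. The function $v+\psi+p\ell_{\nu_j}$ has Riesz measure $p\nu_j+s$, where $\eta(\tau+p\overline\nu)\le s\le C\lambda$. By separation, $\ell_{\nu_j}(z_j)\ge-C$.

Put $q=\min\{1,1/p\}$. Apply Lemma~\ref{damping}(i) with $a=z_j$, multiply the resulting function by $(\g(z_j)/(1-\overline{z_j}z))^{2/(pq)}$, and normalize. We obtain a function $f_j$ such that $Tf_j$ is the $j$th unit vector and, for some $c>0$,
$$
X_{f_j}(z)^q\lesssim\frac{\g(z_j)^2}{|1-\overline{z_j}z|^2}\,e^{-ck_\tau(z_j,z)-ck_\nu(z_j,z)} .
$$
Lemma~\ref{damping}(ii) and (iii) give
$$
\int X_{f_j}^q\g\,d\tau\lesssim\g(z_j),\qquad\sum_jX_{f_j}^q\lesssim1 .
$$
For a finite sum $f=\sum_jc_jf_j$ we get $X_f\lesssim\sum_j|c_j|^pX_{f_j}^q$. This follows from subadditivity if $p\le1$, and from H\"older's inequality if $p>1$. Hence $\|f\|^p\lesssim\sum_j|c_j|^p\g(z_j)$, and the series solves the interpolation problem for all data in $\ell^p_\g$.

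\emph{Necessity.} Let the sequence be interpolating. Apply the open mapping theorem to the complete space $\{f\in A^p_\om:Tf\in\ell^p_\g\}$. It gives functions $f_j$ such that $Tf_j$ is the $j$th unit vector and $\|f_j\|^p\lesssim\g(z_j)$. Then $X_{f_j}^*(z_j)\lesssim1$ by \eqref{point}, and \eqref{lip} shows that the sequence is separated.

We first prove that
\begin{equation}\label{weak}
p\nu\preceq\tau .
\end{equation}
Apply Lemma~\ref{obstacle} to $h=p\overline\nu-\tau$, and suppose that $W=\max w>0$. Outside the support of $\overline\nu$ the function $w$ is subharmonic. So it attains its maximum in some $\Delta(z_j,1/2)$, and $w(z_j)\ge W-C$. Write $a=z_j$ and $f=f_j$, and put
$$
u=p\log|f\vp_a|-p\ell_\nu+w,\qquad Y=e^{u-v}.
$$
Since $f\vp_a$ vanishes on the whole sequence, $u$ extends across its points to a subharmonic function with
$$
dd^cu\ge p\overline\nu+dd^cw\ge\chi_{\{w>0\}}\tau .
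$$
Also $Y(a)\gtrsim e^W$, because $\ell\le0$ and $g$ is bounded.

Next, $dd^c(u-w-v)\ge-C\lambda$, and the local means of $\ell_\nu$ are bounded. The submean inequality therefore gives $Y\lesssim e^wX_f^*$. By Proposition~\ref{carleson}(c) with $m=\tau$, the integral $\int Y\g\,d\tau$ is finite. Now \eqref{point} and \eqref{key}, with $s_1=\chi_{\{w>0\}}\tau$ and $s_2=0$, yield
$$
\g(a)e^W\lesssim\int Y|\vp_a'|\,dA\le\int_{\{w=0\}}Y\g\,d\tau\lesssim\int X_f^*\g\,d\tau\lesssim\g(a).
$$
Thus $W$ is bounded independently of $r$, and \eqref{weak} follows.

By \eqref{weak} and Proposition~\ref{carleson}, $\sum_jX_f^*(z_j)\g(z_j)\lesssim\|f\|^p$ for all $f\in A^p_\om$. So $T$ is a bounded surjection onto $\ell^p_\g$. For small $\kappa>0$, move each $z_j$ with $|z_j|\ge1/2$ radially inwards to a point $\zeta_j$ with $\g(\zeta_j)=(1+\kappa)\g(z_j)$. Put $\zeta_j=z_j$ for the finitely many other indices. By \eqref{lip}, the operator
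$$
f\mapsto\big(f(\zeta_j)e^{-H_{z_j}(\zeta_j)/p}\big)_j
$$
differs from $T$ by $O(\kappa)$ in norm. For small $\kappa$ it is therefore surjective, by successive approximation, and $(\zeta_j)$ is interpolating. Applying \eqref{weak} to $(\zeta_j)$ and using \eqref{shift}, we conclude that
$$
(1+\kappa)p\nu\preceq p\sum_j\delta_{\zeta_j}\preceq\tau .
$$
This is the required strict inequality.
\end{proof}

\end{document}
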